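\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\kb}{\bar{k}}
\newcommand{\tpi}{\tilde{\pi}}

\begin{document}

\title[Gamma and zeta values by counting dimensions]{Algebraic independence
of arithmetic gamma values and Carlitz zeta values by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Chang, Papanikolas, Thakur
and Yu on the algebraic relations among arithmetic gamma values and Carlitz
zeta values. Its transcendence step is a count of dimensions over $\FF_q$.
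\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove, starting from the definitions, the
theorem of Chang, Papanikolas, Thakur and Yu \cite{CPTY10} on the special
values of the arithmetic gamma function and the zeta function of
$\FF_q[\theta]$. The books \cite{G96,T04} are general references for both
functions.

Let $q$ be a power of a prime $p$, and put $A=\FF_q[\theta]$,
$k=\FF_q(\theta)$ and $k_\infty=\FF_q((1/\theta))$. The Carlitz zeta values are
the sums
\[
\zeta_C(n)=\sum_{a\in A\ \mathrm{monic}}a^{-n}\in k_\infty,\qquad n\ge1.
\]
For $i\geq0$ put
\[
D_i=\prod_{h=0}^{i-1}(\theta^{q^i}-\theta^{q^h}),\qquad
\overline{D_i}=\prod_{h=0}^{i-1}(1-\theta^{q^h-q^i}).
\]
The factorial of a $p$-adic integer $r=\sum r_iq^i$, $0\le r_i<q$, is
$r!=\prod\overline{D_i}^{\,r_i}\in k_\infty$. Its values at proper fractions
are the arithmetic gamma values. Finally, with $\eta$ a fixed $(q-1)$-st root
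of $-\theta$, the Carlitz period is
\[
\tpi=\theta\eta\prod_{i\ge1}(1-\theta^{1-q^i})^{-1}.
\]

The main result of \cite{CPTY10}, which is Theorem~\ref{main result} below,
states that $\tpi$, the values $\zeta_C(1),\dots,\zeta_C(s)$ and the values
$(c/(1-q^\ell))!$, $1\le c\le q^\ell-2$, generate a field of transcendence
degree
\begin{equation}\label{count}
s-\lfloor s/p\rfloor-\lfloor s/(q-1)\rfloor+\lfloor s/(p(q-1))\rfloor+\ell .
\end{equation}
It is deduced there from a theorem on polylogarithms at arbitrary algebraic
points, which we also prove (Theorem~\ref{main thm} and Remark~\ref{galois}).

We recall how the subject developed. Thakur \cite{T91} related gamma values to
periods, and their transcendence was proved with automata by Thakur \cite{T96}
and Allouche \cite{Al96}. Anderson and Thakur \cite{AT90} expressed zeta values
through polylogarithms, and Yu \cite{Y91} proved them transcendental. Algebraic
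independence has since been reached along two routes.

The first starts from the linear independence criterion of Anderson, Brownawell
and Papanikolas \cite{ABP04}. From it and a Tannakian theory of $t$-motives,
Papanikolas \cite{P08} showed that the transcendence degree of a field of
periods is the dimension of a Galois group. Chang and Yu \cite{CY07} computed
the group for zeta values. The proof in \cite{CPTY10} uses all of this, and
combines their group with a torus attached to the gamma values.

The second route is Mahler's method, which Denis \cite{D06} applied to Carlitz
logarithms and to the first few zeta values. In this way Pellarin \cite{Pe10}
reproved the Chang--Yu theorem, and Estienne \cite{E26} recently reproved
Papanikolas's theorem on logarithms of algebraic points. No Galois groups are
needed. However, the passage from functions to their values is made by
analogues of Nishioka's theorem, due to Denis and to Fernandes \cite{F18},
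which rest on Philippon's criterion for algebraic independence. (Over number
fields, Adamczewski and Faverjon \cite{AF22} have proved Nishioka's theorem by
elementary means.)

On both routes the main difficulty is this passage from functions to values.
Here it is made in Section~\ref{criterion section}, with no auxiliary function,
Siegel lemma or elimination theory. The idea is as follows. Raise the
coefficients of some power series $f_i(t)$ to the power $q^N$, set $t=\theta$,
and multiply the results by suitable powers of $\theta$. A look at leading
terms shows that this produces many numbers that are linearly independent over
$\FF_q$. The functional equations write all these numbers as $A$-linear
combinations of the $f_i(\theta)$, with coefficients of degree $O(q^N)$.
Comparing dimensions bounds the rank of the $f_i(\theta)$ from below.

This count (Lemma~\ref{nonvanishing} and Proposition~\ref{rank}) is the part of
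the paper that we believe to be new. The criterion that it yields is a variant
of \cite[Thm.~5.2.2]{P08}. The step from a rank bound to algebraic
independence, by way of monomials of large degree, is Siegel's \cite{S29}; see
\cite[Sec.~2]{AF26}. The independence of the functions is proved by
differentiating a polynomial of least degree and extracting $p$-th roots. This
follows the approach of \cite{D06,Pe10} and is closest to \cite[Sec.~2]{E26},
where expansions in a uniformizer are also used, after Adam and Denis. The
series that interpolate our numbers come from \cite{AT90,ABP04,P08,CY07,CPTY10},
and we prove what we need about them. Apart from standard algebra, the only
facts used without proof are Carlitz's formulas \eqref{carlitz} and
\eqref{euler} of 1935.

\section{Power series and their values}

\subsection{Notations}

\subsubsection{Table of symbols}\mbox{}

\smallskip
\begin{tabular}{ll}
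$t$ & a variable independent of $\theta$;\\
$\overline{k_\infty}$ & an algebraic closure of $k_\infty$, with absolute value $|\cdot|$, $|\theta|>1$;\\
$\kb$ & the algebraic closure of $k$ in $\overline{k_\infty}$;\\
$F$ & the field $\kb(t)$;\\
$\cK$ & a finite extension of $k_\infty$ in $\overline{k_\infty}$;\\
$e$ & the ramification index of $\cK$ over $k_\infty$;\\
$u_i$ & the polynomial $1-t/\theta^{q^i}$, for $i\ge1$.
\end{tabular}

\subsubsection{Convergent power series}
Let $\cT_\cK$ be the ring of series $f=\sum a_jt^j\in\cK[[t]]$ with
$|a_j\theta^j|\to0$. It is complete for the norm $\|f\|=\max|a_j\theta^j|$, and
its elements can be evaluated at $t=\theta$. The union of the rings $\cT_\cK$
is denoted by $\cT$.

\subsubsection{Twisting}
For $f=\sum a_jt^j\in\overline{k_\infty}((t))$ put $f^{(N)}=\sum a_j^{q^N}t^j$,
and twist matrices entry by entry. The map $f\mapsto f^{(1)}$ is a field
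automorphism. It restricts to automorphisms of $\kb[t]$ and $F$, with fixed
rings $\FF_q[t]$ and $\FF_q(t)$. It maps $\cT_\cK$ continuously into itself,
since $\|f^{(1)}\|\le\|f\|^q$. An element of $\cT$ that it fixes has
coefficients in $\FF_q$ tending to zero, and so lies in $\FF_q[t]$.

\subsection{A criterion for algebraic independence}\label{criterion section}

\begin{lemma}\label{nonvanishing}
Let $g_1,\dots,g_m\in\cT_\cK$ be linearly independent over $\FF_q[t]$. For all
large $N$, the numbers
\[
\theta^hg_i^{(N)}(\theta),\qquad 1\le i\le m,\quad 0\le h<q^N/(2e),
\]
are linearly independent over $\FF_q$.
\end{lemma}

\begin{proof}
Write $\cK=\FF((z))$, where $\FF$ is a finite field and $|z|=|\theta|^{-1/e}$.
After multiplying the $g_i$ by a common scalar, we may assume $\|g_i\|\le1$.
The coefficient of $t^j$ in $g_i$ then lies in $z^{j}\FF[[z]]$. So we can view
$g_i$ as an element of $\FF[t][[z]]$ in which the coefficient of $z^\nu$ has
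degree at most $\nu$.

For each $\nu$, the vectors $(b_i)\in\FF_q(t)^m$ such that $z^\nu$ divides
$\sum b_ig_i$ in $\FF(t)[[z]]$ form a subspace. These subspaces decrease and
have intersection zero, so the one with some index $\nu_0$ is zero. Take any
$N$ with $q^N\ge2e\nu_0$.

A nontrivial $\FF_q$-linear combination of our numbers has the form
$g^{(N)}(\theta)$, where $g=\sum b_ig_i$ and the $b_i\in\FF_q[t]$ have degree
less than $q^N/(2e)$ and are not all zero. By the above,
\[
g=z^\mu\sum_{j\ge0}c_j(t)z^j,\qquad \mu<\nu_0,\quad c_0\ne0,\quad
\deg c_j<\frac{q^N}{2e}+\mu+j,
\]
with $c_j\in\FF[t]$. Hence
\[
g^{(N)}(\theta)=z^{\mu q^N}\sum_{j\ge0}c_j^{(N)}(\theta)\,z^{jq^N}.
\]
The term $j=0$ of this sum is a nonzero element of $\FF[\theta]$, so its
absolute value is at least $1$. For $j\ge1$, the $j$-th term has absolute value
less than $|\theta|$ raised to the power
\[
\frac{q^N}{2e}+\mu+j-\frac{jq^N}{e}\ \le\ j\Bigl(\nu_0-\frac{q^N}{2e}\Bigr)\ \le\ 0 .
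\]
Therefore $g^{(N)}(\theta)\ne0$.
\end{proof}

\begin{proposition}\label{rank}
Let $\cM\subset\cT_\cK$ be a finitely generated $k[t]$-module that is stable
under $f\mapsto f^{(1)}$, and let $\cM(\theta)=\{f(\theta):f\in\cM\}$. Then
\[
\operatorname{rank}_{k[t]}\cM\le4e\,\dim_k\cM(\theta).
\]
\end{proposition}

\begin{proof}
The module $\cM$ is torsion-free, hence free. Let $\mathbf f$ be a column
vector whose entries $f_1,\dots,f_\rho$ form a basis. Then
$\mathbf f^{(1)}=B\mathbf f$ for a matrix $B$ over $k[t]$. Multiplying
$\mathbf f$ by a nonzero $c\in A$ multiplies $B$ by $c^{q-1}$, so we may assume
that $B$ has entries in $\FF_q[\theta,t]$.

The $A$-module $W=\sum Af_i(\theta)$ is free of rank $r=\dim_k\cM(\theta)$. Fix
a basis of $W$, and call the largest degree of the coordinates of an element
its \emph{size}. Choose an integer $C\ge1$ greater than the sizes of the
$f_i(\theta)$ and the total degrees of the entries of $B$. The entries of
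$B^{(j)}(\theta)$ lie in $A$ and have degree less than $Cq^j$. Since
$\mathbf f^{(N)}=B^{(N-1)}\cdots B^{(1)}B\,\mathbf f$, each $f_i^{(N)}(\theta)$
lies in $W$ and has size less than
\[
C+C(1+q+\dots+q^{N-1})\le Cq^N .
\]

The series $\theta^jf_i$, for $0\le j<C$ and $1\le i\le\rho$, are linearly
independent over $\FF_q[t]$. By Lemma~\ref{nonvanishing}, for large $N$ the
numbers
\[
\theta^{h+jq^N}f_i^{(N)}(\theta),\qquad 0\le h<q^N/(2e),\quad 0\le j<C,\quad
1\le i\le\rho,
\]
are linearly independent over $\FF_q$. There are at least $C\rho q^N/(2e)$ of
them. They are elements of $W$ of size less than $2Cq^N$, and such elements
form an $\FF_q$-space of dimension $2Cq^Nr$. Hence $\rho\le4er$.
\end{proof}

\begin{theorem}\label{criterion}
Let $f_1,\dots,f_m\in\cT$ be algebraically independent over $F$. Suppose that
each $f_i^{(1)}$ is a $\kb[t]$-linear combination of $1,f_1,\dots,f_m$. Then
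$f_1(\theta),\dots,f_m(\theta)$ are algebraically independent over $\kb$.
\end{theorem}

\begin{proof}
Suppose that a nonzero polynomial $P$ over $\kb$, of degree $\delta$, vanishes
at these values. Choose a finite extension $K$ of $k$ over which $P$ and the
given linear combinations are defined. Choose $\cK\supset K$ with all
$f_i\in\cT_\cK$.

For $D\geq\delta$, let $\cM$ be the $K[t]$-span of the monomials of degree at
most $D$ in the $f_i$. It is stable under $f\mapsto f^{(1)}$, and it is free of
rank $\binom{D+m}{m}$ over $K[t]$. The multiples of $P$ of degree at most $D$
give $\binom{D-\delta+m}{m}$ independent $K$-linear relations among the values
of these monomials. Proposition~\ref{rank}, divided by $[K:k]$, now gives
\[
\binom{D+m}{m}\le4e\left[\binom{D+m}{m}-\binom{D-\delta+m}{m}\right].
\]
This is false for large $D$, because the ratio of the two binomial coefficients
tends to $1$.
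\end{proof}

\section{Arithmetic gamma values and infinite products}

\subsection{Basic gamma values}
From now on we fix $\ell\ge1$. Put
\[
\gamma_j=\Bigl(\frac{q^j}{1-q^\ell}\Bigr)!\quad(0\le j<\ell),\qquad
\gamma_\ell=\gamma_0 .
\]
If $c=\sum_{j<\ell}c_jq^j$ with $0\le c_j<q$, then the digits of $c/(1-q^\ell)$
are $c_0,\dots,c_{\ell-1}$ repeated periodically. Consequently
\begin{equation}\label{digits}
\Bigl(\frac{c}{1-q^\ell}\Bigr)!=\prod_{j=0}^{\ell-1}\gamma_j^{c_j}.
\end{equation}

\subsection{The products $\omega_j$ and $\Omega$}
For $1\le j\le\ell$ define
\[
\omega_j=\prod_{i\ge0}u_{j+i\ell}^{-1},\qquad\text{and put}\qquad
\Omega=\eta^{-q}\prod_{i\ge1}u_i=\frac{\eta^{-q}}{\omega_1\cdots\omega_\ell}.
\]
These products converge to units of $\cT$, since
$\|u_i-1\|=|\theta|^{1-q^i}$. From $u_i^{(1)}=u_{i+1}$ we get
\begin{equation}\label{fe omega}
\omega_j^{(1)}=\omega_{j+1}\quad(j<\ell),\qquad\omega_\ell^{(1)}=u_1\omega_1 .
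\end{equation}
Using also $t-\theta^q=\eta^{q^2-q}u_1$ and $\eta^q=-\theta\eta$, we get
\begin{equation}\label{fe Omega}
\Omega=(t-\theta^q)\,\Omega^{(1)},\qquad\Omega(\theta)=-1/\tpi .
\end{equation}

The next lemma is the Chowla--Selberg formula of \cite{T91}, together with its
companion formulas in \cite[Sec.~3.3]{CPTY10}.

\begin{lemma}\label{gamma}
We have $\gamma_{j-1}^q=\omega_j(\theta)\gamma_j$ for $1\le j\le\ell$. Thus
$k(\gamma_0,\dots,\gamma_{\ell-1})$ is an algebraic extension of
$k(\omega_1(\theta),\dots,\omega_\ell(\theta))$.
\end{lemma}

\begin{proof}
Since $\overline{D_0}=1$, we have $\gamma_j=\prod_{i\ge0}\overline{D_{j+i\ell}}$
for $0\le j\le\ell$. Multiplying the identities
$\overline{D_i}=u_i(\theta)\overline{D_{i-1}}^{\,q}$ over
$i=j,j+\ell,j+2\ell,\dots$ gives the formula. Iterating it gives
$\gamma_0^{q^\ell-1}=\prod_j\omega_j(\theta)^{q^{\ell-j}}$, and the second
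assertion follows.
\end{proof}

\begin{lemma}\label{divisor}
If $c\in F^\times$ and $c^{(\ell)}/c=u_1^{\nu_1}\cdots u_\ell^{\nu_\ell}$ with
$\nu_j\in\ZZ$, then every $\nu_j$ is zero.
\end{lemma}

\begin{proof}
Fix $j$, and sum the orders of vanishing of each side over the points
$t=\theta^{q^{j+i\ell}}$, $i\in\ZZ$. The right side gives $\nu_j$. The left
side gives $0$, because the order of $c^{(\ell)}$ at $x^{q^\ell}$ equals the
order of $c$ at $x$.
\end{proof}

\section{Joint independence of gamma values and zeta values}

\subsection{The main theorem}

\subsubsection{Polylogarithms}
Put $\Lambda_d=(t-\theta^q)\cdots(t-\theta^{q^d})$, with $\Lambda_0=1$. Let
$n\ge1$. Call $H\in\kb[t]$ \emph{admissible for $n$} if the largest absolute
value $h$ of its coefficients satisfies $h<|\theta|^{nq/(q-1)}$. For such $H$
the series
\[
L_{H,n}=\sum_{d\ge0}H^{(d)}/\Lambda_d^{\,n}
\]
converges in $\cT$, since its $d$-th term has norm at most a constant times
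$(h|\theta|^{-nq/(q-1)})^{q^d}$. Shifting the index gives
\begin{equation}\label{fe L}
L_{H,n}^{(1)}=(t-\theta^q)^n(L_{H,n}-H).
\end{equation}
When $H=\alpha$ is a constant, $L_{\alpha,n}(\theta)$ is the $n$-th Carlitz
polylogarithm of $\alpha$.

\subsubsection{The setting}\label{setting}
Fix $m\ge0$. For $1\le i\le m$, let $n_i$ be a positive integer prime to $p$,
let $H_i$ be admissible for $n_i$, and put $L_i=L_{H_i,n_i}$. We assume:
\begin{itemize}
\item[(LI)] for each $n$, the number $\tpi^n$ and the numbers $L_i(\theta)$
with $n_i=n$ are linearly independent over $k$.
\end{itemize}
Write $a=t-\theta^q$. Let $\tau$ be the ring endomorphism of
$F[X_1,\dots,X_\ell,Y_1,\dots,Y_m]$ that acts on $F$ by $c\mapsto c^{(1)}$ and
on the variables by
\[
\tau X_j=X_{j+1}\quad(j<\ell),\qquad\tau X_\ell=u_1X_1,\qquad
\tau Y_i=a^{n_i}(Y_i-H_i).
\]
Note that $\tau^\ell X_j=u_jX_j$. By \eqref{fe omega} and \eqref{fe L}, the
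substitution $X_j=\omega_j$, $Y_i=L_i$ turns $\tau$ into twisting.

We order monomials by total degree and then lexicographically. The
\emph{weight} of $\prod Y_i^{\mu_i}$ is $\sum\mu_in_i$. If $P\in F[Y]$ has
leading term $cY^\mu$, of weight $v$, then $\tau P$ has leading term
$c^{(1)}a^vY^\mu$.

\begin{proposition}\label{eigen}
If $P\in F[Y]$ and $\tau P\in F\cdot P$, then $P\in F$.
\end{proposition}

\begin{proof}
Twisting preserves the degree of a rational function. Therefore, for
$c\in F^\times$ and $v\in\ZZ$,
\begin{equation}\label{degree}
c^{(1)}=a^vc\quad\text{implies}\quad v=0\ \text{ and }\ c\in\FF_q(t).
\end{equation}
Let $P$ be a counterexample of least total degree, scaled to have leading
coefficient $1$. Then $\tau P=a^wP$, where $w\ge1$ is the weight of its leading
monomial.

Put $c_i=\partial P/\partial Y_i$. The chain rule gives
$\tau c_i=a^{w-n_i}c_i$, so $c_i\in F$ by minimality. By \eqref{degree}, we
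have $c_i\in\FF_q(t)$, and $c_i=0$ unless $n_i=w$. All partial derivatives of
$P-\sum c_iY_i$ vanish, so
\[
P=\sum_{n_i=w}c_iY_i+Q,\qquad Q\in F[Y_1^p,\dots,Y_m^p].
\]

Suppose first that $p\mid w$. Then no $n_i$ equals $w$, and $P=Q$. Since
$1,t,\dots,t^{p-1}$ is a basis of $F$ over $F^p$, we can write
$P=\sum_{j=0}^{p-1}t^jP_j^p$ with unique $P_j\in F[Y]$. By uniqueness,
$\tau P_j=a^{w/p}P_j$. By minimality every $P_j$ lies in $F$, and so does $P$,
a contradiction.

Hence $p\nmid w$. The equation $\tau P=a^wP$ reads
\begin{equation}\label{Q}
\tau Q=a^w\Bigl(Q+\sum c_iH_i\Bigr).
\end{equation}
If $Q$ were not in $F$, its leading term $cY^\mu$ would have a weight $v$
divisible by $p$. Then \eqref{Q} would give $c^{(1)}a^v=a^wc$, and so $v=w$ by
\eqref{degree}, which is impossible. Thus $Q\in F$, and the $c_i$ are not all
zero.

Equation \eqref{Q} is preserved when $Q$ and the $c_i$ are multiplied by a
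nonzero element of $\FF_q[t]$. So we may assume that all $c_i\in\FF_q[t]$. Let
$b$ be the monic denominator of $Q$. By \eqref{Q}, the denominator $b^{(1)}$ of
$Q^{(1)}$ divides $b$. The two are monic of the same degree, so
$b=b^{(1)}\in\FF_q[t]$. Multiplying by $b$, we may assume $Q\in\kb[t]$ as well.
Setting $t=\theta^q$ in \eqref{Q} now gives $Q(\theta)^q=0$.

By \eqref{fe L} and \eqref{Q}, the series $g=Q+\sum c_iL_i\in\cT$ satisfies
$g^{(1)}=a^wg$. By \eqref{fe Omega}, $g\Omega^w$ is fixed by twisting, and so
lies in $\FF_q[t]$. Evaluating at $t=\theta$, we obtain
\[
\sum_{n_i=w}c_i(\theta)L_i(\theta)\in A\,\tpi^w,
\]
with $c_i(\theta)\in A$ not all zero. This contradicts (LI).
\end{proof}

\begin{theorem}\label{main thm}
In the setting of Section~\ref{setting}, the series
$\omega_1,\dots,\omega_\ell,L_1,\dots,L_m$ are algebraically independent over
$\kb(t)$, and the numbers
\[
\gamma_0,\dots,\gamma_{\ell-1},\ L_1(\theta),\dots,L_m(\theta)
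\]
are algebraically independent over $\kb$.
\end{theorem}

\begin{proof}
Suppose that the series are dependent. Among the nonzero $P\in F[X,Y]$ with
$P(\omega,L)=0$, choose one whose leading monomial is least. The polynomial
$\tau^\ell P$ also vanishes at $(\omega,L)$, and it has the same leading
monomial. Hence $\tau^\ell P=\chi P$ for some $\chi\in F^\times$. Writing
$P=\sum_\mu P_\mu X^\mu$ with $P_\mu\in F[Y]$, we get
\begin{equation}\label{coefficients}
u_1^{\mu_1}\cdots u_\ell^{\mu_\ell}\,\tau^\ell P_\mu=\chi P_\mu .
\end{equation}
If $P_\mu\ne0$, it follows that $\tau$ multiplies the nonzero polynomial
$\prod_{i=0}^{\ell-1}\tau^iP_\mu$ by an element of $F$. By
Proposition~\ref{eigen} this product lies in $F$, and so $P_\mu\in F$.

If $P_\mu$ and $P_\nu$ are both nonzero, then \eqref{coefficients} shows that
$c=P_\nu/P_\mu$ satisfies $c^{(\ell)}/c=\prod u_j^{\mu_j-\nu_j}$. By
Lemma~\ref{divisor}, $\mu=\nu$. Thus $P$ is a nonzero multiple of a single
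monomial in the $X_j$. Such a polynomial cannot vanish at $(\omega,L)$, and the
first assertion is proved.

By \eqref{fe omega} and \eqref{fe L}, Theorem~\ref{criterion} now applies. It
shows that the $\ell+m$ numbers $\omega_j(\theta)$, $L_i(\theta)$ are
algebraically independent over $\kb$. The second assertion follows by
Lemma~\ref{gamma}.
\end{proof}

\begin{remark}\label{galois}
Taking the $H_i$ to be constants, we recover \cite[Thm.~4.1.6]{CPTY10}, whose
hypotheses include those of Section~\ref{setting}. The series
$\Omega_\ell^{(j-\ell)}$ of that paper is a $\kb^\times$-multiple of
$1/\omega_j$. So the entries of the matrix $\Psi$ considered there generate the
field $\kb(t)(\omega,L)$, and their values at $\theta$ generate
$\kb(\omega(\theta),L(\theta))$. Theorem~\ref{main thm} and Lemma~\ref{gamma}
give the transcendence basis asserted there. The statement
$\dim\Gamma_\Psi=\ell+m$ about the Galois group is a restatement of our first
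assertion, since $\dim\Gamma_\Psi$ is the transcendence degree of
$\kb(t)(\Psi)$ over $\kb(t)$ \cite[Thm.~4.3.1]{P08}.
\end{remark}

\subsection{Application to zeta values}
Put $\lambda_d=\Lambda_d(\theta)$. We quote the following formulas of Carlitz
\cite{C35}; see also \cite[Sec.~3.1]{G96} and \cite[Secs.~2.5, 5.2]{T04}. For
$d\ge0$,
\begin{equation}\label{carlitz}
e_d(x):=\prod_{a\in A,\ \deg a<d}(x-a)
=\sum_{i=0}^d\frac{D_d}{D_i\,\lambda_{d-i}^{q^i}}\,x^{q^i},
\qquad e_d(\theta^d)=D_d,
\end{equation}
where the product includes $a=0$. For $n\ge1$,
\begin{equation}\label{euler}
\zeta_C(n)\in k\,\tpi^n\quad\text{if }(q-1)\mid n .
\end{equation}
The next lemma and its proof are due to Anderson and Thakur \cite{AT90}.

\begin{lemma}\label{AT}
For each $n\ge1$ there is an $H\in A[t]$, admissible for $n$, such that
$L_{H,n}(\theta)\in k^\times\zeta_C(n)$.
\end{lemma}

\begin{proof}
Let $S_d(n)$ be the sum of $a^{-n}$ over the monic $a\in A$ of degree $d$.
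These $a$ are the roots of $e_d(x-\theta^d)=e_d(x)-D_d$. Logarithmic
differentiation gives
\[
\sum_{n\ge1}S_d(n)x^{n-1}=\sum_a\frac1{a-x}=\frac{1/\lambda_d}{1-e_d(x)/D_d}.
\]
Let $D_i(t)$ be $D_i$ with $\theta$ replaced by $t$, and put
\[
G_i=\frac1{D_i(t)}\prod_{j=1}^i(t^{q^i}-\theta^{q^j})\in\FF_q(t)[\theta].
\]
The value $G_i^{(d)}(\theta)=D_i^{-1}\prod_{j=1}^i(\theta^{q^i}-\theta^{q^{d+j}})$
equals $(\lambda_d/\lambda_{d-i})^{q^i}/D_i$ for $i\le d$, and it is zero for
$i>d$. Replacing $x$ by $\lambda_dx$ above and using \eqref{carlitz}, we find
\[
\sum_{n\ge1}\lambda_d^nS_d(n)x^{n-1}
=\Bigl(1-\sum_{i\ge0}G_i^{(d)}(\theta)x^{q^i}\Bigr)^{-1}.
\]
Thus $S_d(n)=h_n^{(d)}(\theta)/\lambda_d^n$ for all $d$, where
$h_n\in\FF_q(t)[\theta]$ is the coefficient of $x^{n-1}$ in
$(1-\sum G_ix^{q^i})^{-1}$. Since $\deg_\theta G_i\le q^i\cdot q/(q-1)$, we have
$\deg_\theta h_n\le(n-1)q/(q-1)$. Choose a nonzero $b\in\FF_q[t]$ with
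$H=bh_n\in A[t]$. Then $H$ is admissible for $n$, and summing over $d$ gives
$L_{H,n}(\theta)=b(\theta)\zeta_C(n)$.
\end{proof}

\begin{theorem}[Chang, Papanikolas, Thakur and Yu]\label{main result}
Let $s,\ell\ge1$, and let $E$ be the field obtained by adjoining to $\kb$ the
numbers
\[
\tpi,\qquad\zeta_C(n)\quad(1\le n\le s),\qquad
\Bigl(\frac{c}{1-q^\ell}\Bigr)!\quad(1\le c\le q^\ell-2).
\]
Then
\[
\operatorname{tr.deg}_{\kb}E=
s-\lfloor s/p\rfloor-\lfloor s/(q-1)\rfloor+\lfloor s/(p(q-1))\rfloor+\ell .
\]
\end{theorem}

\begin{proof}
Let $U$ be the set of integers $1\le n\le s$ divisible by neither $p$ nor
$q-1$. By inclusion and exclusion, the number \eqref{count} is $\#U+\ell$.

For $n\in U$ we have $|\zeta_C(n)|=1$, while $|\tpi^n|=|\theta|^{nq/(q-1)}$ is
not an integral power of $|\theta|$. So $\tpi^n$ and $\zeta_C(n)$ are linearly
independent over $k$. Hence (LI) holds if we take, for each $n\in U$, the
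single polynomial $H$ of Lemma~\ref{AT}. By Theorem~\ref{main thm}, the field
\[
E_0=\kb\bigl(\gamma_0,\dots,\gamma_{\ell-1},\ \zeta_C(n)\ (n\in U)\bigr)
\]
has transcendence degree $\#U+\ell$ over $\kb$.

It remains to check that $E=E_0$. The field $E_0$ contains the gamma values by
\eqref{digits}. It contains
$\tpi=\theta\eta\,\omega_1(\theta)\cdots\omega_\ell(\theta)$ by
Lemma~\ref{gamma}. It contains the remaining zeta values by \eqref{euler} and
the identity $\zeta_C(pn)=\zeta_C(n)^p$. Conversely, each $\gamma_j$ is one of
the listed generators of $E$ unless $q^\ell=2$. In that case Lemma~\ref{gamma}
gives $\gamma_0=\omega_1(\theta)=\tpi/(\theta\eta)\in E$.
\end{proof}

\begin{remark}
The proof exhibits $E$ as a purely transcendental extension of $\kb$. Each of
its listed generators is expressed in terms of the algebraically independent
generators of $E_0$ by \eqref{digits}, Lemma~\ref{gamma}, \eqref{euler} and the
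$p$-th power identity. These identities therefore account for all the algebraic
relations.
\end{remark}

\end{document}
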